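\documentclass[aps,pra,amsmath,amssymb]{revtex4}

\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{V_{\mathrm{dd}}}
\newcommand{\fp}{\,\mathrm{f.p.}\!}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hnu}{\hat{\nu}}

\begin{document}

\title{Complete weak-coupling expansion for two-dimensional bound states\\ and scattering of polar molecules in bilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A two-dimensional potential of zero mean and small strength $U$ binds one state, with an energy exponentially small in $1/U^2$. Existing formulas for dipoles in bilayers describe only the leading exponential. We derive the complete expansion for all potentials, radial or not, whose tail is a convergent series in $1/r$ starting at $1/r^3$. The binding energy is a convergent series in integer powers of the leading exponential, with coefficients meromorphic in $U$. For radial potentials we also obtain an exact form of the low-energy phase shift. For perpendicular dipoles we calculate two new orders of the exponent, the first exponentially small correction, and the leading term of every higher one.
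\end{abstract}

\maketitle

\section{Introduction}

Polar molecules in two parallel layers bind across the gap, and this two-body problem underlies inter-layer pairing and the BCS--BEC crossover in bilayers~\cite{Pikovski,Baranov}. For dipoles perpendicular to the layers the interaction is
\begin{equation}\label{Vdd}
\V(r)=U\,(r^2-2)/(r^2+1)^{5/2}.
\end{equation}
The unit of length is the layer spacing, the relative Hamiltonian is $-\nabla^2+V$, and $U$ is the dipolar length. Two features make weak coupling delicate. The integral of $\V$ over the plane vanishes, so binding is of second order. In addition, the $1/r^3$ tail rules out the ordinary effective-range expansion~\cite{Khuri,Hofmann}.

Simon proved that a weak potential of zero mean always binds, and found the leading behavior of $\ln|\epsilon_b|$, where $\epsilon_b$ is the energy of the bound state~\cite{Simon}. Klawunn, Pikovski and Santos refined this estimate and calculated the phase shift, using the Jost function to second order in $U$~\cite{KPS}. Baranov {\it et al.} showed that the subleading terms require the third and fourth orders~\cite{Baranov}. Volosniev {\it et al.}~\cite{Vol1,Vol2} and Rosenkranz and Bao~\cite{RB} extended the expansion to anisotropic potentials.

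All these expansions describe the quantity $z_0=4e^{-2\gamma}/a^2$, where $a$ is the scattering length and $\gamma$ is Euler's constant. This is only the leading exponential in $|\epsilon_b|$. What lies beyond it is understood for short-range potentials, for which the analytic structure of the Jost function~\cite{Rakityansky} and convergent threshold expansions~\cite{KlausSimon,Holden} are known. It is also accessible for the pure $\pm1/r^3$ potential, which has exact series solutions~\cite{Gao,JieQi}. The bilayer potential belongs to neither class, and for tilted dipoles its tail couples infinitely many partial waves.

In this paper we obtain $\epsilon_b$ to all orders in $U$ and $z_0$ for a class of potentials that contains the bilayer at any tilt, and we prove that the expansion converges. The main tool is the monodromy of the wave function around $r=\infty$. Floquet exponents~\cite{Fubini,Gao} and three-term relations between rotated solutions~\cite{Sibuya,DoreyTateo} are classical for a single differential equation. Here we use a matrix version of them, with bounds that are uniform in the number of partial waves.

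Section~\ref{sec:bound} derives the expansion of the binding energy and evaluates it for dipoles. Section~\ref{sec:scatt} treats the $s$-wave phase shift, and Sec.~\ref{sec:concl} contains our conclusions.

\section{Weakly bound states}
\label{sec:bound}

For $\V$, Ref.~\cite{KPS} gave $\ln|\epsilon_b|\simeq-8/U^2+8/U+\mathrm{const}$. The best explicit result known to us is that of Ref.~\cite{Baranov},
\begin{equation}\label{known}
\epsilon_b=-4\exp\Big[-\frac{8}{U^2}+\frac{128}{15U}-\frac{2521}{450}-2\gamma+O(U)\Big].
\end{equation}

We consider $V=Uv(r,\varphi)$, where $v\not\equiv0$ is real and bounded, $\int d^2r\,v=0$, and
\begin{equation}\label{class}
v=\sum_{n\ge3}v_n(\varphi)\,r^{-n}\quad(r\ge R),\qquad \sum_n R^{-n}\sup|v_n|<\infty .
\end{equation}
The energy is written as $-z$, with $z=\kappa^2$, and we set $L=\ln(\kappa e^\gamma/2)$. We abbreviate $\langle f\rangle=\int d^2r\,f/2\pi$, and $G$ is the operator with kernel $\ln|\mathbf r-\mathbf r'|/2\pi$.

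Let $\|f\|_r$ be the root mean square of $f$ on the circle of radius $r$, and let $\|f\|_X=\sup_r(1+r)^{-1/3}\|f\|_r$. A rotation-invariant kernel acts between two circles with norm at most the angular mean of its modulus. For the logarithm this mean is at most $C+|\ln\max(r,r')|$, so $Gv$ is bounded in the norm $X$. The zero-energy equation $\psi_0=1+GV\psi_0$ is therefore solved, for small complex $U$, by the convergent series
\begin{equation}\label{zero}
\psi_0=\sum_{n\ge0}U^nw_n,\qquad w_0=1,\qquad w_n=G(vw_{n-1}).
\end{equation}
At large distance $\psi_0=1-\alpha\ln r+o(1)$, where
\begin{equation}\label{alpha}
\alpha=\sum_n\alpha_nU^n,\qquad \alpha_{i+j+1}=-\langle vw_iw_j\rangle .
\end{equation}
Here $\alpha_1=0$ and $\alpha_2=\langle|\nabla w_1|^2\rangle>0$. We put
\begin{equation}
b=\ln a=1/\alpha,\qquad z_0=4e^{-2\gamma-2b}.
\end{equation}

Our main result is the following. {\it There are an integer $q$ and a function $H(U,y)$, holomorphic near $(0,0)$ with $H(U,0)=1$, such that for all sufficiently small $U>0$ the only bound state has the energy}
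\begin{equation}\label{main}
\epsilon_b=-z_0\,H\!\left(U,\frac{z_0}{U^q}\right)=-z_0-\sum_{n\ge2}h_n(U)\,z_0^n .
\end{equation}
The series converges geometrically, and $h_n$ is meromorphic with a pole of order at most $q(n-1)$ at $U=0$. Since $z_0$ vanishes faster than any power of $U$, the $h_n$ are unique.

Power counting suggests that a $1/r^3$ tail gives corrections of relative order $\kappa\simeq z_0^{1/2}$, as it does in the phase shift. Equation~\eqref{main} shows that half-integer powers of $z_0$ are absent to all orders. We prove it in three steps.

\paragraph*{Monodromy.}
We first replace $V$ by $P_NVP_N$, where $P_N$ projects on the partial waves $|m|\le N$. All constants below are independent of $N$. Since $P_N\to1$ strongly, the truncated $\alpha$ converges to the full one uniformly near $U=0$, and $\alpha_1$ remains zero. Thus $|b|\le C|U|^{-2}$ for large $N$.

At given $z$, the solutions in $r>R$ form a space of dimension $2(2N+1)$. By Eq.~\eqref{class} they continue analytically to complex $r$ with $|r|>R$. Let $M$ be the linear map $\psi(r)\mapsto\psi(re^{2\pi i})$. We show below that its spectrum is close to $1$ for small $z$, so we can write $M=e^{2\pi i\hnu}$ with the principal logarithm.

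There is a unique matrix solution with
\begin{equation}\label{asym}
\Psi_L(r)=\sqrt{\frac{\pi}{2\kappa r}}\,e^{-\kappa r}\,[1+O(1/r)],\qquad r\to\infty,\quad|\arg\kappa r|\le\pi .
\end{equation}
It is obtained by the usual Volterra iteration along paths on which $\mathrm{Re}\,\kappa r$ does not decrease, and it is holomorphic in $L$ and $U$. Let $D(L)$ be the span of its columns. Uniqueness gives $\Psi_{L+2\pi i}=M\Psi_L$.

On the ray $\kappa r>0$, the solutions $\Psi_{L+i\pi}$ and $\Psi_{L-i\pi}$ grow with opposite leading terms. Since $\Psi_L$ and $\Psi_{L+i\pi}$ form a fundamental system, the sum of the two growing solutions lies in $D(L)$. This sum equals $(1+M)\Psi_{L-i\pi}$, and $1+M$ is invertible. Hence
\begin{equation}
D(L+i\pi)=(1+M)D(L).
\end{equation}
Applying this twice gives $(1+M)^2D(L)=MD(L)$. So $D(L)$ is invariant under $M^{-1}(1+M)^2$, and therefore under its principal square root $M^{-1/2}(1+M)$. It follows that
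\begin{equation}\label{half}
D(L+i\pi)=M^{1/2}D(L)=e^{i\pi\hnu}D(L).
\end{equation}
For an independent complex number $\ell$, define
\begin{equation}
D_\ell(z)=e^{(\ell-L)\hnu}D(L).
\end{equation}
By Eq.~\eqref{half}, this subspace is unchanged under $L\to L+i\pi$. It is thus a single-valued holomorphic function of $z\neq0$. The physical decaying solutions correspond to $\ell=L$.

\paragraph*{Matching.}
Let $0<|z|\le|U|^q$ and $|\ell+b|\le1$. We match at the radius $\rho=|z|^{-1/3}$. The quantities $L$, $\ell$ and $b$ are all $O(T)$, where $T=|U|^{-2}+\ln\rho$. We write $\tO(x)$ for a bound $CT^jx$ with a fixed $j$. Since $T=O(\rho^{6/q})$, we can choose $q$ so large that $\tO(\rho^{-1/3})=O(|z|^{1/10})$.

The Cauchy data $(\psi,r\partial_r\psi)$ at $r=\rho$ coincide with those of a unique harmonic function
\begin{equation}
\beta_0+\beta_1\ln r+\sum_{m\ne0}\big[p^+_m(r/\rho)^{|m|}+p^-_m(r/\rho)^{-|m|}\big]e^{im\varphi}.
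\end{equation}
We use its coefficients as coordinates, with $\|p^\pm\|^2=\sum m^2|p_m^\pm|^2$. Up to factors $\tO(1)$, their norm is the $H^1\times L^2$ norm of the data. Three estimates are needed.

(i) On the circle $r=\rho e^{i\vartheta}$ the Schr\"odinger equation becomes the wave equation
\begin{equation}
\partial_\vartheta^2\psi=\partial_\varphi^2\psi-r^2(V+z)\psi .
\end{equation}
Its free evolution over $0\le\vartheta\le2\pi$ is bounded on $H^1\times L^2$, and the last term has norm $O(1/\rho)$. The free monodromy is $1+2\pi i\hnu_0$ and acts only by $\beta_0\mapsto\beta_0+2\pi i\beta_1$. Thus the spectrum of $M$ is close to $1$, and $\hnu=\hnu_0+\tO(1/\rho)$. Since $\hnu_0^2=0$, the Dyson series gives
\begin{equation}\label{flow}
e^{(\ell-L)\hnu}=1+(\ell-L)\hnu_0+\tO(1/\rho).
\end{equation}

(ii) A solution that is regular at the origin satisfies, for $r\le\rho$,
\begin{equation}
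\psi=\beta_0+\sum_{m\neq0}p_m^+(r/\rho)^{|m|}e^{im\varphi}+Gf,\qquad f=\mathbf 1_{r<\rho}(V+z)\psi .
\end{equation}
On the disc, the sum has $X$ norm at most $\rho^{-1/3}\|p^+\|$. The term with $z$ and the cutoff of $V$ change the operator $GV$ by $\tO(\rho^{-2/3})$. Hence $\psi=\beta_0\psi_0+\tO(\rho^{-1/3})$.

The term $Gf$ contributes only to $\beta_1$ and $p^-$. Its multipole expansion gives $\beta_1=\langle f\rangle$ and $\|p^-\|\le\int_0^\rho(r/\rho)\|f\|_r\,r\,dr$. The regular solutions therefore form the graph
\begin{equation}\label{inner}
(\beta_1,p^-)=(-\alpha\beta_0,0)+\tO(\rho^{-1/3}),
\end{equation}
where the error is an operator acting on $(\beta_0,p^+)$.

(iii) Let $\mathrm{Re}\,\kappa>0$, and let $G_\kappa$ have the kernel $K_0(\kappa|\mathbf r-\mathbf r'|)/2\pi$. For a trigonometric polynomial $\sigma(\varphi)$ of degree $N$, consider in $r\ge\rho$ the equation
\begin{equation}
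\psi=G_\kappa\big[\sigma\,\delta(r-\rho)/\rho-\mathbf 1_{r>\rho}V\psi\big].
\end{equation}
For $\mathrm{Re}\,\xi>0$ we have $|K_0(\xi)|\le C\ln(2+1/|\xi|)$ and $|K_0'(\xi)+1/\xi|\le C$. The iteration therefore converges in $\sup_r\|\cdot\|_r$, and the term with $V$ contributes $\tO(1/\rho)$ to the Cauchy data.

In the first term we may replace $K_0$ by $-L-\ln|\mathbf r-\mathbf r'|$, with an error $O(|\kappa|\rho)=O(\rho^{-1/2})$. This gives $\beta_1=-\sigma_0$, $\beta_0=L\beta_1$, $p^+=0$ and $p^-_m=\sigma_m/2|m|$. The solutions so constructed are bounded, so they lie in $D(L)$, and by dimension they span it. With Eq.~\eqref{flow}, $D_\ell(z)$ is the graph
\begin{equation}\label{outer}
(\beta_0,p^+)=(\ell\beta_1,0)+\tO(\rho^{-1/2}).
\end{equation}
By continuity this also holds for negative $z$.

We insert Eq.~\eqref{inner} into Eq.~\eqref{outer} and eliminate $p^+$. The two subspaces have a common nonzero vector exactly when $1+\alpha\ell+\tO(\rho^{-1/3})=0$. The error is holomorphic in $\ell$, $z$ and $U$ if $\rho$ is held locally fixed. By Rouch\'e's theorem there is a single, simple root
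\begin{equation}\label{root}
\ell=\Lambda(z,U)=-b+O(|z|^{1/10}).
\end{equation}
It does not depend on the choice of $\rho$, and it is holomorphic in $z$ and $U$.

\paragraph*{Convergence.}
Put $y=z/U^q$. The function $\Lambda+b$ is holomorphic and bounded by $1$ for $0<|U|<U_*$ and $0<|y|<1$. By Riemann's extension theorem it is holomorphic also at $U=0$ and at $y=0$. By Eq.~\eqref{root} it vanishes at $y=0$.

For real $U$ there is a bound state when $L=\Lambda$, that is, when
\begin{equation}\label{fixed}
y=y_0\,e^{2(\Lambda+b)},\qquad y_0=z_0/U^q .
\end{equation}
For $|y_0|<e^{-2}$, Rouch\'e's theorem gives a unique solution $y=y_0H_N(U,y_0)$. The function $H_N$ is holomorphic, $|H_N|\le e^2$, and $H_N(U,0)=1$.

By Montel's theorem a subsequence of the $H_N$ converges to a holomorphic function $H$. Because $V(1-\nabla^2)^{-1}$ is compact, the truncated Hamiltonians converge in the norm-resolvent sense. So $-z_0H$ is an eigenvalue of the full problem.

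There is no second bound state at small $U$. Indeed, Hardy's inequality gives $\int|v||\psi|^2\le C\int|\nabla\psi|^2$ for all $\psi$ with zero mean on the unit disc, which is a single linear condition. This proves Eq.~\eqref{main}. Lagrange inversion of Eq.~\eqref{fixed} gives the coefficients,
\begin{equation}\label{lagr}
h_n=\frac1{n!}\,\partial_z^{\,n-1}e^{2n(\Lambda+b)}\Big|_{z=0}.
\end{equation}

\paragraph*{Jost function.}
For a radial potential we can take $N=0$, and $U$ need not be small. Write the tail as $V=\sum_{n\ge3}c_nr^{-n}$. At $z=0$ there are solutions $\chi_0=1+O(1/r)$ and $\chi_1=\chi_0\ln r+O(1/r)$, with $\hnu\chi_1=\chi_0$ and $\hnu\chi_0=0$. Since $\det M=1$, the matrix $\hnu$ is traceless and holomorphic for small $z$. Its square is a number $\nu^2(z)$, with $\nu^2(0)=0$.

On the ray $\kappa r>0$ we have
\begin{equation}\label{volt}
\Psi_L(r)=K_0(\kappa r)+\int_r^\infty\big[K_0(\kappa r)I_0(\kappa s)-I_0(\kappa r)K_0(\kappa s)\big]V(s)\Psi_L(s)\,s\,ds .
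\end{equation}
The bracket is at most $\ln|s/r|\,K_0(\kappa r)/K_0(\kappa s)$. We iterate and split the integrals at $\kappa s=1$. At fixed $r$ and bounded $\arg\kappa$ this gives $\Psi_L=-\chi_1-L\chi_0+O(\kappa L^j)$ for some $j$. If $V=O(r^{-4})$, the error is $O(zL^j)$.

It follows that $\Phi(\kappa)=e^{-L\hnu}\Psi_L$, which is single-valued in $\kappa$, tends to $-\chi_1$ and is holomorphic at $\kappa=0$. By Eq.~\eqref{half}, $\Phi(-\kappa)=e^{-2\eta(\kappa)}\Phi(\kappa)$ for some holomorphic $\eta$ with $\eta(0)=0$. Then $\eta$ is odd and $e^{-\eta}\Phi$ is even.

The Jost function is $\F=r(\phi'\Psi_L-\phi\Psi_L')$, where $\phi$ is the regular solution with $\phi(0)=1$. Using $e^{L\hnu}=\cosh\nu L+\hnu\,\nu^{-1}\sinh\nu L$, we obtain the exact form
\begin{equation}\label{jost}
\F=e^{\eta(\kappa)}\Big[B(z)\cosh\nu L+A(z)\,\frac{\sinh\nu L}{\nu}\Big].
\end{equation}
For bounded $U$, the functions $A$, $B$, $\nu^2$ and $\eta/\kappa$ are holomorphic in $U$ and in a fixed disc around $z=0$. At $U=0$ we have $B=1$ and $A=\nu=\eta=0$. The approximation of Ref.~\cite{KPS} is $\F\simeq A(0)L+B(0)$, and $B(0)/A(0)=b$. All odd powers of $\kappa$ sit in the factor $e^\eta$, which has no zeros. The root~\eqref{root} is
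\begin{equation}\label{artanh}
\Lambda=-\nu^{-1}\,\mathrm{artanh}(\nu B/A).
\end{equation}

To find the leading terms of $\eta$ and $\nu^2$, we set $x=r+2c_3$ and $\bar\psi=\sqrt{r/x}\,\psi$. Then $\bar\psi$ obeys the radial equation in $x$ with the potential
\begin{equation}
V-\frac1{4r^2}+\frac1{4x^2}=\frac{\omega}{x^4}+O(x^{-5}),\qquad\omega=3c_3^2+c_4 .
\end{equation}
The solution $e^{-2c_3\kappa}\bar\Psi_L$ is asymptotic to $K_0(\kappa x)$, so by the estimate above it has no term linear in $\kappa$. Also $\bar\chi_0=1+\omega/(4x^2)+\dots$, so to first order in $z$ the $\chi_1$ component of $M\chi_0$ is $z\oint\chi_0^2\,r\,dr=i\pi\omega z$. This gives $2-2\cos2\pi\nu=\det(M-1)=2\pi^2\omega z+O(z^2)$. Therefore
\begin{equation}\label{etanu}
\eta=2c_3\kappa+O(\kappa^3),\qquad \nu^2=\tfrac12\omega z+O(z^2).
\end{equation}

\paragraph*{First exponential correction.}
We now calculate $h_2=2\partial_z\Lambda|_{z=0}$ for radial potentials. Let $\phi_0=\chi_1-b\chi_0=-b\psi_0$. Green's identity and Eq.~\eqref{jost} give
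\begin{equation}\label{green}
z\int_0^\infty e^{-2c_3\kappa}\Psi_L\,\phi_0\,r\,dr=-e^{-2c_3\kappa}\frac{\F}{A(0)}=-(L+b)+zP(L)+o(z),
\end{equation}
where $P$ is a polynomial. Thus $h_2=2P(-b)$. In evaluating the integral we may drop polynomial multiples of $L+b$, and terms that vanish as $\kappa\to0$.

We split the integral at a fixed radius $r_1$. The inner part is $-\int_0^{r_1}\phi_0^2\,r\,dr$. In the outer part we put $\xi=\kappa x$ and $\lambda=\ln x-b$. The Volterra equation gives
\begin{align}
\bar\phi_0&=\lambda+\tfrac14\omega(\lambda+1)x^{-2}+O(x^{-3}\ln x),\\
e^{-2c_3\kappa}\bar\Psi_L&=K_0(\xi)+\omega zY(\xi)+O(x^{-3}K_0),
\end{align}
where $(\xi\partial_\xi)^2Y-\xi^2Y=\xi^{-2}K_0$ and $|Y|\le K_0/4\xi^2$.

The product $K_0\lambda$ contributes $-(L+b)/z+\int_0^{x_1}\lambda^2x\,dx$. The terms linear in $\omega$ contribute
\begin{equation}\label{middle}
\omega\int_{\kappa x_1}^\infty\Big[\tfrac14(\lambda+1)K_0+\lambda\,\xi^2Y\Big]\frac{d\xi}{\xi}.
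\end{equation}
The remaining integrand is $O(K_0x^{-2}\ln x)$, and its contribution to $P(-b)$ vanishes as $r_1\to\infty$.

In Eq.~\eqref{middle} we may set $\lambda=\ln(\xi e^\gamma/2)$, since the two differ by $L+b$. The Mellin transforms are
\begin{equation}
\int_0^\infty e^{s\lambda}K_0\frac{d\xi}\xi=\frac{\Theta(s)}{s^2},\qquad
\int_0^\infty e^{s\lambda}\xi^2Y\frac{d\xi}\xi=\Theta(s)g(s),
\end{equation}
with $\Theta=e^{\gamma s}\Gamma(1+s/2)^2=1+\pi^2s^2/24-\zeta(3)s^3/12+\dots$. The equation for $Y$ becomes $g(s)-g(s+2)=[s(s+2)]^{-2}$, and the bound on $Y$ gives $g(+\infty)=0$. Summing the recurrence,
\begin{equation}
g(s)=\frac1{4s^2}-\frac1{4s}+\frac{\pi^2}{48}-\frac{\zeta(3)}8\,s+O(s^2).
\end{equation}
For small $\xi$ the bracket in Eq.~\eqref{middle} behaves as $-\lambda(\lambda+1)/2$. The integral is therefore $\lambda_1^3/6+\lambda_1^2/4$, with $\lambda_1=\ln x_1-b$, plus the constant Laurent coefficient of $\frac14(1+\partial_s)(\Theta/s^2)+\partial_s(\Theta g)$. That coefficient is $-\zeta(3)/6$.

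Finally we let $r_1\to\infty$, with $x_1=r_1+2c_3$. The result is
\begin{equation}\label{h2}
h_2=-\frac\omega3\Big[b^3-\frac32b^2+\zeta(3)\Big]+4c_3^2\,b(b-2)-2b^2\fp\int_0^\infty\psi_0^2\,r\,dr .
\end{equation}
Here the finite part f.p.\ is the constant term in the expansion of $\int_0^r$ in powers of $r$ and $\ln r$. For a pure $1/r^3$ tail, the term in $b^3$ agrees with the near-threshold expansion of Ref.~\cite{JieQi}.

\paragraph*{Perpendicular dipoles.}
For $\V$ we have $c_3=U$ and $c_4=0$. With $t=(1+r^2)^{-1/2}$ and $p=t(1-t^2)$, we find $\nabla^2=t^3\partial_t\,p\,\partial_t$, $v=t^3p'$ and $\langle vf\rangle=\int_0^1p'f\,dt$. The recursion~\eqref{zero} becomes $(pw_n')'=p'w_{n-1}$, where $w_n$ is regular at $t=1$ and $w_n-\alpha_n\ln t\to0$ as $t\to0$. Its solutions are
\begin{equation}
w_1=t,\qquad w_2=\tfrac14\ln t+\tfrac38t^2,\qquad w_3'=w_2+\frac{16-15t-10t^3+9t^5}{60\,p}.
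\end{equation}
Equation~\eqref{alpha} gives $\alpha_2,\dots,\alpha_5$ directly. An integration by parts gives $\alpha_6=\int_0^1p\,w_3'^{\,2}dt$, with the logarithmic divergence at $t=0$ discarded. We obtain
\begin{equation}
\alpha=\frac{U^2}4+\frac{4U^3}{15}+\frac{7U^4}{64}-\frac{127U^5}{1575}-\Big(\frac{2147}{28800}+\frac{32\ln2}{225}\Big)U^6+O(U^7),
\end{equation}
and hence
\begin{equation}\label{z0dd}
z_0=4\exp\Big[-\frac8{U^2}+\frac{128}{15U}-\frac{2521}{450}-2\gamma-\frac{7984}{23625}U
+\Big(\frac{36041153}{11340000}-\frac{1024\ln2}{225}\Big)U^2+O(U^3)\Big].
\end{equation}
This confirms Eq.~\eqref{known} and extends it by two orders.

The same functions $w_1$ and $w_2$ give $\fp\int\psi_0^2\,r\,dr=-2U-U^2/8+O(U^3)$. Equation~\eqref{h2} then yields
\begin{equation}\label{h2dd}
h_2=-U^2b^3+\Big[4U+\frac{23}4U^2+O(U^3)\Big]b^2
=-\frac{64}{U^4}\Big[1-\frac{21}5U+\frac{621}{100}U^2+O(U^3)\Big].
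\end{equation}

The leading part of every higher coefficient follows from Eq.~\eqref{artanh}. The tail of $\V$ is odd in $r$, so $\nu^2$ is even in $U$ and equals $\frac32U^2z[1+O(z)]$. Moreover, $A-A(0)$ and $B-B(0)$ are $O(Uz)$. For bounded $y=z/U^4$ this gives $B/A=b+O(U)$, and
\begin{equation}
\Lambda+b=-\tfrac13\nu^2b^3+O(U)=-32y+O(U).
\end{equation}
Thus Eq.~\eqref{main} holds with $q=4$, and Eq.~\eqref{lagr} gives, for each $n$,
\begin{equation}\label{hn}
h_n=\frac{(-n)^{n-1}}{n!}\Big(\frac{64}{U^4}\Big)^{n-1}[1+O(U)].
\end{equation}
Every integer power of $z_0$ is therefore present, and $q=4$ is optimal.

\paragraph*{Tilted dipoles.}
For a tilt $\theta$ from the normal, $v=[r^2+1-3(r\cos\varphi\sin\theta+\cos\theta)^2]/(r^2+1)^{5/2}$. This has zero mean and satisfies Eq.~\eqref{class}, so Eq.~\eqref{main} applies. Put $\mu_0=1-\frac32\sin^2\theta$, $\mu_1=\sin2\theta$ and $\mu_2=\frac12\sin^2\theta$. Direct differentiation shows that
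\begin{equation}
w_1=t\sum_{m=0}^2\mu_m\Big(\frac{1-t}{1+t}\Big)^{m/2}\cos m\varphi .
\end{equation}
Equation~\eqref{alpha} then gives $\alpha_2=\mu_0^2/4+(\mu_1^2+\mu_2^2)/8$, as in Refs.~\cite{Vol1,Vol2}, and
\begin{equation}
\alpha_3=\tfrac4{15}\mu_0^3+\big(2\ln2-\tfrac{37}{30}\big)\mu_0\mu_1^2+\big(\tfrac{21}5-6\ln2\big)\mu_1^2\mu_2+\big(\tfrac{251}{15}-24\ln2\big)\mu_0\mu_2^2 .
\end{equation}
This agrees with the numerical coefficients of those references at $\theta=0$, but not at general $\theta$. Their expression contains a term odd in $\sin2\theta$, which the reflection $\varphi\to\pi-\varphi$ excludes.

The prefactor of $z_0$ also requires $\alpha_4$, which Ref.~\cite{Vol2} describes through more than a hundred multiple integrals. Write $vw_1=\sum_{m=0}^4f_m(r)\cos m\varphi$. The functions $F_m=\int_0^rf_m\,r^{m+1}dr$ are elementary, and the multipole expansion of $G$ reduces $\alpha_4$ to five single integrals,
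\begin{equation}
\alpha_4=\fp\int_0^\infty F_0^2\,\frac{dr}r+\frac12\sum_{m=1}^4\int_0^\infty\frac{F_m^2\,dr}{r^{2m+1}} .
\end{equation}

\section{Scattering phase shift}
\label{sec:scatt}

For a radial potential, the $s$-wave phase shift $\delta(k)$ equals, modulo $\pi$, the argument of $\F$ at $\kappa=ik$. There $z=-k^2$ and $L=L_k+i\pi/2$, with $L_k=\ln(ke^\gamma/2)$. The factor $e^\eta$ in Eq.~\eqref{jost} is then a pure phase, and separating the real and imaginary parts of the bracket gives
\begin{equation}\label{phase}
\tan(\delta-\delta_t)=\frac{\tan(\pi\nu/2)}{\nu}\;\frac{A+B\,\nu\tanh\nu L_k}{B+A\,\nu^{-1}\tanh\nu L_k},\qquad \delta_t=-i\eta(ik).
\end{equation}
This formula is exact for any coupling and sufficiently small $k$, and it replaces the effective-range expansion. The phase $\delta_t=2c_3k+O(k^3)$ is a convergent odd series in $k$ that depends only on the tail. The functions $A$, $B$ and $\nu^2$ are convergent series in $k^2$, and all logarithms are explicit.

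For $\V$, Eq.~\eqref{artanh} gives $h_2=2b^2\partial_z(A/B)|_{z=0}-U^2b^3$. Comparison with Eq.~\eqref{h2dd} yields
\begin{equation}
\frac AB=\alpha-\Big[2U+\frac{23}8U^2+O(U^3)\Big]k^2+O(Uk^4),
\end{equation}
while $\nu^2=-\frac32U^2k^2+O(U^2k^4)$ and $\delta_t=2Uk+O(Uk^3)$. Expanding Eq.~\eqref{phase} to second order in $U$, and then to order $k^2$, we find
\begin{equation}
\delta\simeq2Uk-\pi Uk^2+\frac{\pi U^2}8-\frac{\pi U^2k^2}{16}\,(23+12L_k).
\end{equation}
The terms linear in $U$ are the Born terms of Ref.~\cite{KPS}. The constant agrees with the second-order amplitude of Ref.~\cite{Baranov}; Ref.~\cite{KPS} quotes it without the factor $\pi$.

The Born regimes and the logarithmic regime identified in those papers can be covered by one formula with a controlled error. For small $U$ and $k$, the bracket in Eq.~\eqref{jost} differs from $A(0)(L+b)$ by at most $CUk^2|L|^2(1+|A(0)L|)$. We have $|L+b|\ge\pi/2$ and $A(0)b=B(0)=1+O(U)$. Therefore $1+|A(0)L|\le C|L|\,|A(0)(L+b)|$, and the relative error is $O(Uk^2|L|^3)$. Since $2(L+b)=\ln(k^2/z_0)+i\pi$, we obtain, modulo $\pi$,
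\begin{equation}\label{uniform}
\delta(k)=2c_3k+\mathrm{arccot}\Big[\frac1\pi\ln\frac{k^2}{z_0}\Big]+O\big(Uk^2|\ln k|^3\big).
\end{equation}
The error bound is uniform in $0<U<U_*$ and $0<k<k_*$, including the resonant region $k^2\sim z_0$.

Reference~\cite{Baranov} proposed an interpolation in which the corresponding two amplitudes are added, and Ref.~\cite{JieQi} contains a low-energy formula for the pure $1/r^3$ potential that agrees with Eq.~\eqref{uniform} to first order in $k$. Equation~\eqref{uniform} shows that adding the phases is uniformly accurate for every weak radial potential in our class.

\section{Conclusions}
\label{sec:concl}

We have shown that the weakly bound state of a zero-mean potential with an inverse-power tail has the convergent expansion~\eqref{main}, also when the potential is anisotropic. Only integer powers of the leading exponential occur. For radial potentials the odd powers of momentum generated by the tail factor out of the Jost function. They shift the scattering phase but do not enter the binding energy.

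For perpendicular dipoles, Eqs.~\eqref{z0dd}, \eqref{h2dd} and \eqref{hn} give two further orders of the exponent, the first exponential correction, and the leading term of all the others. Equations~\eqref{phase} and \eqref{uniform} provide the corresponding two-body input for theories of inter-layer pairing.

We have not estimated the range $U_*$ numerically, so we make no claim about the accuracy of the truncated series at $U\sim1$. For tilted dipoles the coefficients $h_n$ are shown to exist but have not been evaluated, and the optimal value of $q$ remains open.

\end{document}
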